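\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dotex}{{\frac{d}{dt}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{A Global Intrinsic Reduced Observer\\ for Lagrangian Systems on Any Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnabel introduced an intrinsic reduced observer which estimates the velocity of a geodesic flow from position measurements. Positive curvature limits its convergence, and the inclusion of external forces was left open. We remove both restrictions. On any Riemannian manifold of dimension $n$, for any known force depending on time and position and any $k>0$, we build an observer with $n$ states such that $\norm{\hat v(t)-\dot q(t)}\le e^{-kt}\norm{\hat v(0)-\dot q(0)}$ for \emph{all} true and estimated initial velocities. No bound on the curvature, the injectivity radius or the speed is assumed. Friction, gyroscopic terms and nonholonomic constraints are allowed. Up to a factor arbitrarily close to $1$, the estimate extends to second order systems with quadratic growth in the velocity, and the exponent $2$ cannot be raised. A barrier keeps the observer's state near the measured position, and we prove that some constraint of this kind is unavoidable on compact manifolds. We also find the sharp range of gains and the sharp rate of the original observer under an upper curvature bound.
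\end{abstract}

Estimating the velocity of a mechanical system from its position is difficult because the equations are quadratic in the unmeasured variable. Aghannan and Rouchon \cite{AR} gave a coordinate-free solution with $2n$ states for $n$ degrees of freedom, which converges locally. For geodesic flow, Bonnabel \cite{B} proposed an observer with $n$ states only: a point $\hat\xi$ pursues the measured position $q$ at a speed equal to their distance divided by a constant $\lambda$. His Theorem 1 gives global exponential convergence on Hadamard manifolds. When the curvature is bounded above by $A>0$, it requires $\hat\xi$ to stay within $\pi/(4\sqrt A)$ of $q$, and this ties $\lambda$ to the unknown speed. Potential forces are treated through the Jacobi metric, so the energy must be known and constant. The case of external forces is stated in \cite{B} as an open question. Wu, Yi and Rantzer \cite{WYR} revisited the contraction lemma behind that theorem. They noticed that its rate is too optimistic in positive curvature, and obtained from Hessian comparison the rate $\sqrt A\,r\cot(\sqrt A\,r)/\lambda$ at distance $r$ from a fixed target.

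Global results have been obtained by other methods. Observers with $n$ states are known for systems which a change of coordinates makes linear in the velocities \cite{VOSS}. For general mechanical systems written in global coordinates, Astolfi, Ortega and Venkatraman \cite{AOV} built a globally exponentially convergent observer with $3n+1$ states. Later designs use auxiliary states as well \cite{SAK}, or jumps \cite{FSF}. For the rigid body, Sarras \cite{S} gave a continuous global observer with nine states, given a bound on the angular velocity. We know of no smooth observer with $n$ states that converges globally for general Lagrangian systems, even on $\RR^n$.

In this paper we construct one, on every Riemannian manifold and with external forces (Theorem \ref{main:thm}). It keeps the pursuit structure of \cite{B}, but the speed of the pursuer tends to infinity as its distance to $q$ approaches a small radius $\rho$. All velocities are then represented inside a ball where the squared distance is convex. Moreover the gain is at least proportional to the estimated speed in every direction, which is what quadratic forces require. The word ``global'' refers to the velocities: $\dot q(0)$ and $\hat v(0)$ are arbitrary. Unlike the state of \cite{AOV}, the point $\hat\xi$ is confined to a neighborhood of $q$. The choice $\hat\xi(0)=q(0)$ is always allowed.

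Several ingredients come from earlier work. The way we derive the observer from a change of variables is the invariant manifold design of \cite{KCA}. Gains that blow up on the boundary of a tube are the principle of the funnel observer of Berger and Reis \cite{BR}, where they confine an output error without using a model. The use of Hessian comparison for this problem is due to \cite{WYR}, who also remark that other functions may replace the squared distance.

We also settle the range of validity of the original observer. If the injectivity radius is large enough, it converges for $\lambda\norm{\dot q}\sqrt A\le\pi/2$, with rate $\norm{\dot q}\sqrt A\cot(\lambda\norm{\dot q}\sqrt A)$ (Theorem \ref{curv:thm}). These values are suggested by \cite{WYR}. We prove them for the velocity error, from any initial distance, and show that both are exact on the sphere. This explains the threshold $\pi/2$ seen in the simulations of \cite{B}.

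Section 1 describes the systems and recalls some geometry. Section 2 contains the observer and the two theorems. Section 3 gives applications and treats measurement noise. Section 4 shows, on the sphere and on other examples, which features of the results cannot be improved.

\section{Lagrangian systems on manifolds}

Let $(\MM,g)$ be a smooth connected Riemannian manifold of dimension $n\ge1$, without boundary and not necessarily complete. We denote by $D$ its distance, by $\nabla$ its Levi-Civita connection, and by $\nabla_t$ the covariant derivative along a curve $q(t)$. Consider the system
\begin{equation}\label{sys:eq}
\nabla_t\dot q=S(t,q,\dot q).
\end{equation}
The force $S(t,q,v)\in T_q\MM$ is known, continuous, and locally Lipschitz in $(q,v)$. We abbreviate it to $S(v)$. For a Lagrangian system with kinetic energy metric $g$, potential $U$ and applied force $f$, we have $S=-\grad U+f$. A trajectory is a solution on an interval $[0,T)$, $T\le\infty$. Only $q(t)$ is measured.

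\subsection{Forces}

Put $[v]=\sqrt{1+\norm v^2}$. We use one or the other of the following hypotheses, in which $C:\MM\to[0,\infty)$ is continuous, possibly unbounded, and $t\ge0$, $q\in\MM$, $u,v\in T_q\MM$ are arbitrary:
\begin{align}
&\ip{S(u)-S(v)}{u-v}\le C(q)\,[u]\,\norm{u-v}^2,\tag{H1}\label{H1}\\
&\left\{\begin{aligned}
&\ip{S(u)-S(v)}{u-v}\le C(q)\,([u]+[v])\,\norm{u-v}^2,\\
&\norm{S(v)}\le C(q)\,[v]^2.
\end{aligned}\right.\tag{H2}\label{H2}
\end{align}
Any force independent of the velocity satisfies \eqref{H1} with $C=0$, and we shall see that \eqref{H1} covers the usual forces of mechanics. Hypothesis \eqref{H2} holds as soon as
\begin{equation}\label{quad:eq}
\norm{S(v)}\le C(q)[v]^2,\qquad \norm{\partial_vS(v)}\le C(q)[v].
\end{equation}

\subsection{Distance and curvature}

For $\xi$ within the injectivity radius of $q$, define
$$
r=D(q,\xi),\qquad w=-\exp_q^{-1}\xi,\qquad G=\nabla_qw,\qquad E=(d\exp_q)_{-w}.
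$$
Here $\nabla_q$ is the covariant derivative in $q$ at fixed $\xi$. We have $w=\grad_q(r^2/2)$, so $G$ is the Hessian of $r^2/2$. It is symmetric, equals $\Id$ on the diagonal, and satisfies $Gw=w$. The map $E:T_q\MM\to T_\xi\MM$ is invertible and $\partial_\xi w=-E^{-1}$. On multiples of $w$, it is the parallel transport along the geodesic from $q$ to $\xi$.

We use the Hessian comparison theorem \cite[Theorem 11.7]{L} in the following form. If $\MM$ is complete, its sectional curvature is at most $A\ge0$, and $\sqrt A\,r<\pi$, then
\begin{equation}\label{comp:eq}
\ip{GX}{X}\ge\mu(r)\norm X^2\quad\text{for }X\perp w,\qquad \mu(r)=\sqrt A\,r\cot(\sqrt A\,r),
\end{equation}
with $\mu=1$ when $Ar=0$. The function $\mu$ is smooth, nonincreasing and at most $1$.

On an arbitrary $\MM$, every point has a uniformly normal neighborhood, and $G$ is continuous. A partition of unity therefore gives a continuous function $a>0$ such that, for every $q$, the map $\exp_q$ is a diffeomorphism from the ball of radius $a(q)$ onto the metric ball $B(q,a(q))$, and
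\begin{equation}\label{half:eq}
G(q,\xi)\ge\tfrac12\Id\qquad\text{for }\xi\in B(q,a(q)).
\end{equation}
We fix such an $a$. A smooth function $\rho:\MM\to(0,\infty)$ is called \emph{admissible} if
$$
2\rho<a,\qquad\norm{d\rho}\le\tfrac12.
$$
There is an admissible function below any positive continuous function. Indeed, take $\rho=\sum_j\epsilon_j\chi_j$, where $(\chi_j)$ is a locally finite partition of unity with compact supports and the $\epsilon_j>0$ are small enough. On a compact manifold every small constant is admissible.

\section{An intrinsic reduced observer}

In Euclidean space, the classical reduced observer for \eqref{sys:eq} is
$$
\hat v=\frac{q-\hat\xi}{\lambda},\qquad\dotex\hat\xi=\hat v-\lambda S(\hat v).
$$
The error $\tilde v=\hat v-\dot q$ satisfies $\dotex\tilde v=-\tilde v/\lambda+S(\hat v)-S(\dot q)$. We keep this structure on a manifold and leave the relation between $\hat v$ and $\hat\xi$ free. Let $\Phi(q,\xi)\in T_q\MM$ be smooth on an open set $\Omega\subset\MM\times\MM$, with $\partial_\xi\Phi$ invertible. Put $H=\nabla_q\Phi$ and consider
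\begin{equation}\label{obs:eq}
\hat v=\Phi(q,\hat\xi),\qquad \partial_\xi\Phi\;\dotex\hat\xi=S(\hat v)-H\hat v,
\end{equation}
where $\partial_\xi\Phi$ and $H$ are evaluated at $(q,\hat\xi)$. This is an ordinary differential equation for $\hat\xi\in\MM$. It involves neither $\dot q$ nor any coordinates. Our main choice, for an admissible $\rho$, is
\begin{equation}\label{barrier:eq}
\Omega=\{(q,\xi):D(q,\xi)<\rho(\xi)\},\qquad
\Phi(q,\xi)=\frac{w}{\sqrt{\rho(\xi)^2-r^2}}.
\end{equation}
With $\rho$ and $d\rho$ evaluated at $\hat\xi$, and $p=w/\rho$, we shall see that \eqref{obs:eq} then reads
\begin{equation}\label{explicit:eq}
\begin{aligned}
\dotex\hat\xi&=Y-\frac{d\rho(Y)}{1+d\rho(Ep)}\,Ep,\\
Y&=E\Big(\hat v-\frac{\rho}{[\hat v]}\big(S(\hat v)-\ip{S(\hat v)}{p}\,p\big)\Big).
\end{aligned}
\end{equation}
When $\rho$ is constant and $S=0$, the point $\hat\xi$ simply moves towards $q$ at speed $r/\sqrt{\rho^2-r^2}$.

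\begin{thm}\label{main:thm}
Let $\MM$ be any Riemannian manifold, let $k>0$, and let $\rho$ be admissible. The map $\Phi$ of \eqref{barrier:eq} is a diffeomorphism from $\Omega$ onto $T\MM$. Let $q$ be any trajectory of \eqref{sys:eq} on $[0,T)$, and let $\hat v(0)\in T_{q(0)}\MM$ be arbitrary. In each of the following cases the observer \eqref{explicit:eq} is defined on all of $[0,T)$, and the error $\tilde v=\hat v-\dot q$ satisfies the stated bound.
\begin{itemize}
\item If \eqref{H1} holds and $\rho\,(C+k)\le1/4$ on $\MM$, then
\begin{equation}\label{conv1:eq}
\norm{\tilde v(t)}\le e^{-kt}\norm{\tilde v(0)}.
\end{equation}
\item If \eqref{H2} holds, $0<\eta\le1/4$, and $\rho\,(C+k)\le\eta/5$ on $\MM$, then
\begin{equation}\label{conv2:eq}
\norm{\tilde v(t)}\le e^{2\eta}\min\Big(e^{-kt}\norm{\tilde v(0)},\ \frac1{kt}\Big).
\end{equation}
\end{itemize}
An admissible $\rho$ satisfying these inequalities always exists.
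\end{thm}

The function $\rho$ depends only on $g$, $C$, $k$ and $\eta$, and not on the trajectory. In \cite{B} one first proves that $\hat\xi$ converges and then compares triangles. Here we work directly with the velocity error, which obeys an exact equation.

\begin{proof}
The existence of $\rho$ was shown in Section 1. The rest uses three lemmas.

\begin{lem}\label{error:lem}
For any $\Phi$ as above, the solutions of \eqref{sys:eq} and \eqref{obs:eq} satisfy
\begin{equation}\label{error:eq}
\nabla_t\hat v=S(\hat v)-H\tilde v,\qquad
\nabla_t\tilde v=-H\tilde v+S(\hat v)-S(\dot q).
\end{equation}
\end{lem}
\begin{proof}
By the chain rule, $\nabla_t\hat v=H\dot q+\partial_\xi\Phi\,\dotex\hat\xi=H\dot q+S(\hat v)-H\hat v$. Subtracting \eqref{sys:eq} gives the second equation.
\end{proof}

Let $\beta(v)=v/[v]$. This map is a diffeomorphism from $T_q\MM$ onto its open unit ball, and it commutes with parallel transport. Writing $v\otimes v$ for $X\mapsto\ip vXv$, we have
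\begin{equation}\label{beta:eq}
d\beta_v=\frac{\Id-\beta(v)\otimes\beta(v)}{[v]}=\frac{(\Id+v\otimes v)^{-1}}{[v]},\qquad\norm{d\beta_v}\le\frac1{[v]}.
\end{equation}
The definition \eqref{barrier:eq} says that $\beta(\Phi)=p=w/\rho(\xi)$.

\begin{lem}\label{tube:lem}
On $\Omega$ we have $\rho(\xi)\le2\rho(q)$, hence $r<a(q)$. The map $\Phi:\Omega\to T\MM$ is a diffeomorphism.
\end{lem}
\begin{proof}
On $\Omega$, $\rho(\xi)\le\rho(q)+r/2\le\rho(q)+\rho(\xi)/2$. This proves the first claim, and shows that $\Phi$ is well defined and smooth.

Fix $q$ and a unit vector $u\in T_q\MM$, and let $\xi(\sigma)=\exp_q(-\sigma u)$ for $0\le\sigma<a(q)$. The function $\sigma-\rho(\xi(\sigma))$ starts at $-\rho(q)$ and has derivative at least $1/2$. So it has exactly one zero $\sigma_*\le2\rho(q)$, and $(q,\xi(\sigma))\in\Omega$ if and only if $\sigma<\sigma_*$. On $[0,\sigma_*)$ the ratio $\sigma/\rho(\xi(\sigma))$ has derivative at least $1/(2\rho(\xi(\sigma)))$, and it increases from $0$ to $1$. Since $p=\sigma u/\rho(\xi(\sigma))$, the map $\xi\mapsto p$ is a bijection from $\{\xi:(q,\xi)\in\Omega\}$ onto the open unit ball of $T_q\MM$. Its differential is given by
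\begin{equation}\label{dp:eq}
\rho(\xi)\,\partial_\xi p\;Z=-E^{-1}\big(Z+d\rho(Z)\,Ep\big).
\end{equation}
It is invertible, because $\norm{Ep}=\norm p<1$ and $\norm{d\rho}\le1/2$. Thus $\Phi=\beta^{-1}(p)$ is a bijective local diffeomorphism.
\end{proof}

\begin{lem}\label{gain:lem}
At $(q,\xi)\in\Omega$, with $\hat v=\Phi(q,\xi)$ and $\rho=\rho(\xi)$, we have
\begin{equation}\label{gain:eq}
d\beta_{\hat v}\,H=\frac G\rho,\qquad
H=\frac{[\hat v]}\rho\,(G+\hat v\otimes\hat v)\ge\frac{[\hat v]}{2\rho}\,\Id.
\end{equation}
\end{lem}
\begin{proof}
Differentiate $\beta(\Phi)=w/\rho(\xi)$ covariantly in $q$. Since $\xi$ is fixed, no derivative of $\rho$ appears, and we get the first identity. By \eqref{beta:eq}, $H=[\hat v](\Id+\hat v\otimes\hat v)G/\rho$. As $G$ is symmetric and $G\hat v=\hat v$, we have $(\hat v\otimes\hat v)G=\hat v\otimes\hat v$. The inequality follows from \eqref{half:eq}.
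\end{proof}

Apply $\rho\,d\beta_{\hat v}$ to the second equation of \eqref{obs:eq}. By \eqref{beta:eq}, \eqref{dp:eq} and \eqref{gain:eq}, the vector $Z=\dotex\hat\xi$ satisfies $Z+d\rho(Z)Ep=Y$. Solving for $Z$ gives \eqref{explicit:eq}.

Consider now the maximal solution of the observer. In the rest of the proof $\rho$ stands for $\rho(\hat\xi(t))$ and $C$ for $C(q(t))$.

Suppose first that \eqref{H1} holds. By Lemma \ref{tube:lem}, $1/(2\rho)\ge1/(4\rho(q))\ge C+k$. Lemmas \ref{error:lem} and \ref{gain:lem}, and \eqref{H1} with $u=\hat v$, give
$$
\frac12\dotex\norm{\tilde v}^2\le-\Big(\frac1{2\rho}-C\Big)[\hat v]\,\norm{\tilde v}^2\le-k\norm{\tilde v}^2.
$$
This proves \eqref{conv1:eq} on the interval of existence.

Suppose now that \eqref{H2} holds. Where $\tilde v\neq0$, the same computation gives
\begin{equation}\label{log:eq}
\dotex\log\norm{\tilde v}\le-\frac{[\hat v]}{2\rho}+C\,([\hat v]+[\dot q]).
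\end{equation}
The gain does not control the term $C[\dot q]$. But when the true speed is much larger than the estimated one, $\hat v$ quickly acquires a component along $\dot q$. We measure this with the bounded quantity
$$
\psi=\ip{\beta(\hat v)}{\beta(\dot q)},\qquad\abs\psi<1.
$$
By \eqref{error:eq}, \eqref{gain:eq} and $G\hat v=\hat v$,
$$
\nabla_t\beta(\hat v)=\frac{G\dot q-\hat v}\rho+d\beta_{\hat v}S(\hat v),\qquad
\nabla_t\beta(\dot q)=d\beta_{\dot q}S(\dot q).
$$
By \eqref{beta:eq} and \eqref{H2}, $\norm{d\beta_vS(v)}\le C[v]$ for every $v$. By \eqref{half:eq},
$$
\ip{G\dot q-\hat v}{\beta(\dot q)}\ge\frac{\norm{\dot q}^2}{2[\dot q]}-[\hat v]
\ge\frac{[\dot q]-1}2-[\hat v]\ge\frac{[\dot q]-3[\hat v]}2.
$$
Therefore
\begin{equation}\label{psi:eq}
\dot\psi\ge\frac{[\dot q]-3[\hat v]}{2\rho}-C\,([\hat v]+[\dot q]).
\end{equation}
Let $V=e^{-\eta\psi}\norm{\tilde v}$. Where $V>0$, \eqref{log:eq} and \eqref{psi:eq} yield
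$$
\frac{\dot V}V\le-\frac{(1-3\eta)[\hat v]+\eta[\dot q]}{2\rho}+(1+\eta)\,C\,([\hat v]+[\dot q]).
$$
We have $1-3\eta\ge\eta$ and $1+\eta\le5/4$. Moreover $\eta/(2\rho)\ge\eta/(4\rho(q))\ge\frac54(C+k)$. Hence
\begin{equation}\label{V:eq}
\dot V\le-k\,([\hat v]+[\dot q])\,V.
\end{equation}
In particular $V$ stays zero once it vanishes. Since $[\hat v]+[\dot q]\ge\max(1,\norm{\tilde v})$, we get both $\dot V\le-kV$ and $\dot V\le-ke^{-\eta}V^2$. So $V(t)\le e^{-kt}V(0)$ and $V(t)\le e^\eta/(kt)$. As $e^{-\eta}\norm{\tilde v}\le V\le e^\eta\norm{\tilde v}$, this proves \eqref{conv2:eq} on the interval of existence.

In both cases, for any $t_1<T$, the point $(q,\hat v)$ stays in a compact subset of $T\MM$ for $t\le t_1$. By Lemma \ref{tube:lem}, $(q,\hat\xi)$ stays in a compact subset of $\Omega$. The solution therefore exists on $[0,T)$.
\end{proof}

\begin{rem}
The function $C$ may also depend continuously on $t$. Choose a smooth $\rho(t,\xi)$, admissible and small enough for each $t$, by a partition of unity on $[0,\infty)\times\MM$, and subtract $\partial_t\Phi$ from the right side of the differential equation in \eqref{obs:eq}. Then \eqref{error:eq} and the rest of the proof are unchanged. In this form the theorem applies to every smooth force that is a polynomial of degree at most two in the velocity.
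\end{rem}

When an upper bound on the curvature is known, the constants can be made sharp. Take $\Phi=\phi(r)\,w/r$, with $\phi$ smooth, odd and $\phi'>0$. Let $\Lambda$ be the differential of $w\mapsto\phi(\norm w)w/\norm w$. It is multiplication by $\phi'(r)$ along $w$ and by $\phi(r)/r$ on $w^\perp$. We have $\partial_\xi\Phi=-\Lambda E^{-1}$ and $H=\Lambda G$, so \eqref{obs:eq} becomes
\begin{equation}\label{radial:eq}
\hat v=\phi(r)\frac wr,\qquad\dotex\hat\xi=E\big(\hat v-\Lambda^{-1}S(\hat v)\big).
\end{equation}
For $\phi(r)=r/\lambda$ and $S=0$ this is the observer of \cite{B}, with the same velocity estimate:
\begin{equation}\label{bonnabel:eq}
\hat v=\frac w\lambda,\qquad\dotex\hat\xi=-\frac1{2\lambda}\grad_{\hat\xi}D^2(\hat\xi,q).
\end{equation}
To allow for the cut locus, we call solution of \eqref{bonnabel:eq} any locally Lipschitz curve $\hat\xi$ on $[0,\infty)$ such that, for almost every $t$, $\lambda\dotex\hat\xi$ is the initial velocity of a minimizing geodesic $[0,1]\to\MM$ from $\hat\xi(t)$ to $q(t)$.

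\begin{thm}\label{curv:thm}
Let $\MM$ be complete, with sectional curvature at most $A\ge0$. Let $\lambda>0$.
\begin{itemize}
\item Suppose that the injectivity radius is at least $\pi/(2\sqrt A)$, and that $\ip{S(u)-S(v)}{u-v}\le L\norm{u-v}^2$ for a constant $L$. Take
\begin{equation}\label{tan:eq}
\phi(r)=\frac{\tan(\sqrt A\,r)}{\lambda\sqrt A},\qquad\Omega=\Big\{r<\frac\pi{2\sqrt A}\Big\}.
\end{equation}
(For $A=0$ this means that $\MM$ is a Hadamard manifold, $\phi(r)=r/\lambda$ and $\Omega=\MM\times\MM$.) For any trajectory and any $\hat v(0)$, the observer \eqref{radial:eq} is defined on $[0,T)$ and
$$
\norm{\tilde v(t)}\le e^{-(1/\lambda-L)t}\norm{\tilde v(0)}.
$$
\item Let $q$ be a geodesic on $[0,\infty)$ and $\ell=\lambda\norm{\dot q}$. Suppose that $\sqrt A\,\ell\le\pi/2$, and that the injectivity radius along $q$ is at least $I>\ell$. Put $\gamma=\mu(\ell)/\lambda$. Every solution of \eqref{bonnabel:eq}, whatever $\hat\xi(0)$, satisfies
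$$
\tilde v(t)\to0,\qquad\norm{\tilde v(t)}=O(e^{-\gamma t}).
$$
If $r(0)<I$, there is a unique solution and it is smooth. If $r(0)\le\ell$, then $\norm{\tilde v(t)}\le e^{-\gamma t}\norm{\tilde v(0)}$ for all $t\ge0$.
\end{itemize}
\end{thm}

The first item gives, for every gain and every speed, the rate $1/\lambda$ that \cite{B} obtains in nonpositive curvature. The second doubles the range $\sqrt A\,\ell<\pi/4$ on which the trapping argument of \cite{B} works (the inequality on $\lambda$ is printed there in the reverse direction), and it needs no smallness of the initial distance.

\begin{proof}
With \eqref{tan:eq}, $\Phi$ is a diffeomorphism from $\Omega$ onto $T\MM$. The operator $H=\Lambda G$ preserves the line $\RR w$ and its orthogonal complement. On the line it equals $\phi'(r)\ge1/\lambda$. On the complement it is at least $\mu(r)\phi(r)/r=1/\lambda$, by \eqref{comp:eq}. Lemma \ref{error:lem} gives the estimate, and existence on $[0,T)$ follows as in Theorem \ref{main:thm}.

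We turn to the second item. For almost every $t$, the point $\hat\xi(t+h)$ is within $o(h)$ of the point of parameter $h/\lambda$ on a minimizing geodesic from $\hat\xi(t)$ to $q(t)$. So $r(t+h)\le(1-h/\lambda)r(t)+h\norm{\dot q}+o(h)$ as $h\downarrow0$. Thus $\lambda\dot r\le\ell-r$ almost everywhere, and
\begin{equation}\label{trap:eq}
r(t)\le\ell+(r(0)-\ell)\,e^{-t/\lambda}.
\end{equation}
If $r(0)<I$, the point $\hat\xi$ never meets the cut locus of $q$. This gives uniqueness, smoothness and, by completeness, existence for all times.

In general, fix $R$ with $\ell<R<\min(I,\pi/\sqrt A)$. By \eqref{trap:eq}, $r\le R$ after some time $t_0$, and Lemma \ref{error:lem} then applies with $H=G/\lambda$. Let $x$ be the component of $\tilde v$ along $w/r$ (along any unit vector if $r=0$), and let $y$ be the norm of the orthogonal component. By \eqref{comp:eq},
\begin{equation}\label{xy:eq}
\dotex\norm{\tilde v}^2\le-\frac2\lambda\big(x^2+\mu(r)y^2\big)\le-\frac{2\mu(r)}\lambda\norm{\tilde v}^2.
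\end{equation}
Since $\mu$ is nonincreasing and Lipschitz on $[0,R]$, \eqref{trap:eq} gives $\mu(r(t))\ge\mu(\ell)-ce^{-t/\lambda}$ for some constant $c$. If $r(0)\le\ell$ we can take $c=0$ and $t_0=0$. Both bounds on $\norm{\tilde v}$ follow by integration. They imply convergence unless $\sqrt A\,\ell=\pi/2$.

In this last case $\mu(\ell)=0$, the negative part of $\mu(r(t))$ is integrable, and $\tilde v$ is bounded. By \eqref{xy:eq}, $\norm{\tilde v}$ has a limit $m$, and $x^2+\abs{\mu(r)}y^2$ is integrable. Choose times tending to infinity along which this function tends to $0$. Along them $x\to0$ and $y\to m$. From
$$
\norm{\dot q}^2=\norm{\hat v-\tilde v}^2=(r/\lambda-x)^2+y^2
$$
we get $r^2\to\ell^2-\lambda^2m^2$. If $m>0$, then $\mu(r)y^2$ has a positive limit along these times, a contradiction. Hence $m=0$.
\end{proof}

\section{Applications}

\subsection{Lagrangian mechanical systems}

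\begin{prop}
Let $S=f(t,q)-R(t,q,v)+\Gamma_qv+Q_q(v,v)$. Here $f$ is arbitrary, the friction $R$ is monotone in $v$, $\Gamma_q$ is linear, and $Q_q$ is symmetric bilinear with $\ip{Q_q(v,v)}v=0$. Both $\Gamma$ and $Q$ are continuous in $q$. Then \eqref{H1} holds, so for every $k>0$ there is an observer with $n$ states satisfying \eqref{conv1:eq}. The same is true if smooth linear nonholonomic constraints are added.
\end{prop}
\begin{proof}
Let $d=u-v$. Monotonicity means that $\ip{R(u)-R(v)}d\ge0$. Moreover $Q(u,u)-Q(v,v)=2Q(u,d)-Q(d,d)$, and the last term is orthogonal to $d$. So \eqref{H1} holds with $C=\norm\Gamma+2\norm Q$.

Now let $P$ be the orthogonal projection onto the constraint distribution. The constrained motion satisfies $P\dot q=\dot q$ and $P\nabla_t\dot q=PS(\dot q)$, hence $\nabla_t\dot q=PS(\dot q)+(\nabla_{\dot q}P)\dot q$. Since $P(\nabla_vP)P=0$, it is a trajectory of \eqref{sys:eq} for the force
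$$
v\mapsto PS(Pv)+\big((\nabla_vP)P-P(\nabla_vP)\big)v.
$$
The first term inherits \eqref{H1} from $S$. The second is quadratic in $v$ and orthogonal to $v$, because $P$ and $\nabla_vP$ are symmetric. So it satisfies \eqref{H1} too.
\end{proof}

The energy need not be known or conserved. For the ball and beam of \cite{AR,B}, the torque may vary freely from the initial time, whereas the procedure of \cite{B} switches it off during an initialization phase.

\subsection{Choice of a convenient metric}

Two connections differ by a tensor, which contributes a quadratic force to \eqref{sys:eq}. Up to a change of $C$, condition \eqref{quad:eq} is therefore independent of $g$. The second part of Theorem \ref{main:thm} thus covers the geodesic flows of all affine connections and of all Finsler metrics. It also allows us to choose a metric whose distance is easy to compute.

For instance, let $\ddot q=f(t,q,\dot q)$ on $\RR^n$, where $f$ satisfies \eqref{quad:eq} in the Euclidean norm with a constant $C$. This is the case of a robot with revolute joints and bounded torques. For $\rho=1/(20(C+k))$ the observer is
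$$
\hat v=\frac{q-\hat\xi}{\sqrt{\rho^2-\norm{q-\hat\xi}^2}},\qquad
\dotex\hat\xi=\hat v-\frac\rho{[\hat v]}\Big(\Id-\frac{\hat v\hat v^{\top}}{[\hat v]^2}\Big)f(t,q,\hat v),
$$
and $\norm{\tilde v(t)}\le e^{1/2-kt}\norm{\tilde v(0)}$ for all initial velocities. No partial differential equation has to be solved and no integral has to be computed.

\subsection{Measurement noise}

The observer never differentiates the output, and it tolerates small errors that are merely continuous.

\begin{prop}
In either case of Theorem \ref{main:thm}, assume that $S$ is bounded and Lipschitz on compact subsets of $T\MM$, uniformly in $t$. For every compact $K\subset T\MM$ there are $\delta_0,b>0$ with the following property. Let $(q,\dot q)$ stay in $K$, and let $y$ be a continuous curve with $D(y(t),q(t))\le\delta\le\delta_0$. Then the observer driven by $y$, with $\hat\xi(0)=y(0)$, is defined on $[0,T)$, and
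$$
\norm{\mathcal T_{y\to q}\hat v(t)-\dot q(t)}\le2e^{-kt}\norm{\dot q(0)}+b\delta,
$$
where $\mathcal T_{y\to q}$ is the parallel transport along the minimizing geodesic.
\end{prop}
\begin{proof}
Let $s$ be the largest speed in $K$. The pairs $(q,\xi)\in\Omega$ with $q$ in the projection of $K$ and $\norm{\Phi(q,\xi)}\le3s+1$ form a compact set $K'$. For small $\delta_0$, replacing $q$ by $y$ keeps these pairs in a fixed compact subset of $\Omega$, and changes $\Phi$ and the right side of \eqref{explicit:eq} by $O(\delta)$.

Put $u=\Phi(q,\hat\xi)$, so that $u(0)=O(\delta)$. As long as $(q,\hat\xi)\in K'$, the computation of Lemma \ref{error:lem} gives $\nabla_tu=S(u)-H(u-\dot q)+O(\delta)$. Form $V$ with $u$ in place of $\hat v$, taking $\eta=0$ under \eqref{H1}. Its upper right derivative is at most $-kV+O(\delta)$. Since $e^{2\eta}<2$, we get $\norm{u-\dot q}\le2e^{-kt}\norm{\dot q(0)}+O(\delta)$, uniformly in $t$. For small $\delta_0$ this gives $\norm u<3s+1$, so the pair never leaves $K'$. Finally $\mathcal T_{y\to q}\hat v=u+O(\delta)$.
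\end{proof}

The constants depend on $K$, because the barrier amplifies noise more at high speed. If a large measurement error takes the pair out of $\Omega$, the observer can be restarted from $\hat\xi=y$.

\section{The sphere, and limits of the results}

\subsection{Exact computations on the sphere}

On the unit sphere $\SSS^n\subset\RR^{n+1}$, put $c=\ip q{\hat\xi}=\cos r$. The observer \eqref{radial:eq}, \eqref{tan:eq} with $A=1$ is defined for $c>0$ by
$$
\hat v=\frac1\lambda\Big(q-\frac{\hat\xi}c\Big),\qquad
\dotex\hat\xi=\frac1\lambda\Big(\frac qc-\hat\xi\Big)-\lambda c\,\big(S(\hat v)-\ip{S(\hat v)}{\hat\xi}\hat\xi\big).
$$
For any force independent of the velocity, it converges at rate $1/\lambda$ at all speeds. The original observer behaves differently.

\begin{prop}
Let $q(t)=(\cos st,\sin st,0)\in\SSS^2$ with $s>0$, and let $\hat\xi(0)$ lie off the equator. The error of \eqref{bonnabel:eq} tends to $0$ if and only if $\lambda s\le\pi/2$. In that case
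$$
\lim_{t\to\infty}\frac1t\log\norm{\tilde v(t)}=-s\cot(\lambda s).
$$
\end{prop}
\begin{proof}
If $\lambda s>\pi$, then $\norm{\hat v}\le\pi/\lambda<s$ and there is no convergence. Otherwise \eqref{trap:eq} gives $r(t)<\pi$ for all $t$, and
$$
\dotex\hat\xi=\frac r{\lambda\sin r}\,(q-\hat\xi\cos r),\qquad
\hat v=\frac r{\lambda\sin r}\,(q\cos r-\hat\xi).
$$
The third coordinate $z$ of $\hat\xi$ therefore satisfies
$$
\dot z=-\frac{r\cot r}\lambda\,z,\qquad\norm{\tilde v}\ge\frac{\abs z}\lambda,
$$
and it never vanishes. Suppose $\tilde v\to0$. Then $r=\lambda\norm{\hat v}\to\lambda s$. If $\lambda s>\pi/2$, then $\abs z$ is eventually increasing, a contradiction. If $\lambda s\le\pi/2$, then $t^{-1}\log\abs z\to-s\cot(\lambda s)$, which bounds the error from below. Convergence and the matching upper bound come from Theorem \ref{curv:thm}.
\end{proof}

\subsection{Growth of the force and need for a barrier}

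We now consider arbitrary observers $\dot z=F(q,z)$, $\hat v=\Phi(q,z)$. The state $z$ lies in a manifold $\NN$ of any dimension, and $F,\Phi$ are smooth on a nonempty open set $\Omega\subset\MM\times\NN$. Call the observer \emph{$(b,k)$-convergent}, where $b,k>0$, if for every trajectory and every $z(0)$ with $(q(0),z(0))\in\Omega$, it is defined as long as the trajectory and
$$
\norm{\tilde v(t)}\le be^{-kt}\norm{\tilde v(0)}.
$$

\begin{prop}\label{limits:prop}
The following statements hold for all $b,k>0$.
\begin{itemize}
\item Let $\MM=\RR^2$ and $S(v)=\omega(\norm v)Jv$, where $J$ is the rotation by $\pi/2$, $\omega$ is smooth and even, and $\omega(s)/s\to\infty$ as $s\to\infty$. No observer is $(b,k)$-convergent.
\item Let $S=0$. If an observer is $(1,k)$-convergent, then none of the sets $\{q:(q,z)\in\Omega\}$ contains a closed geodesic.
\item Let $S=0$ and let $\MM$ be compact. No observer with $\Omega=\MM\times\NN$, such that $\Phi(q,\cdot):\NN\to T_q\MM$ is a diffeomorphism for every $q$, is $(b,k)$-convergent.
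\end{itemize}
\end{prop}
\begin{proof}
Suppose that the first statement fails. Fix $(q_0,z_0)\in\Omega$ and $t_1$ with $be^{-kt_1}<1$. For large $s$, a trajectory of speed $s$ starting from $q_0$ runs on a circle of radius $s/\omega(s)$. As $s\to\infty$, it converges uniformly to the constant trajectory $q_0$. By continuous dependence, the corresponding $z$ converges uniformly on $[0,t_1]$, so $\hat v$ remains bounded there. Hence $\norm{\tilde v(t_1)}/\norm{\tilde v(0)}\to1$, a contradiction.

For the second statement, put $H=\nabla_q\Phi$. Differentiating the estimate at $t=0$ gives
$$
\ip{Hv+\partial_z\Phi\,F}{\Phi-v}\le-k\norm{\Phi-v}^2
$$
for all $(q,z)\in\Omega$ and $v\in T_q\MM$. The terms of degree two in $v$ show that $\ip{Hv}v\ge k\norm v^2$. Along a unit speed geodesic $c$ contained in $\{q:(q,z)\in\Omega\}$, the function $\ip{\Phi(c,z)}{c'}$ thus has derivative at least $k$. It cannot be periodic.

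Suppose that the third statement fails. A zero initial error stays zero, so $\partial_z\Phi\,F=-H\Phi$ everywhere. Let $z_*(q)$ be the zero of $\Phi(q,\cdot)$. For a trajectory at rest at $q$ we have $\dotex\hat v=-H\hat v$. The exponential estimate passes to the linearization at $\hat v=0$, so $H(q,z_*(q))$ is invertible. Differentiating $\Phi(q,z_*(q))=0$ gives $\partial_z\Phi\,dz_*=-H$. Hence $z_*:\MM\to\NN$ is a local diffeomorphism. Its image is open and compact, which is impossible since $\NN$ is diffeomorphic to $\RR^n$.
\end{proof}

By the first item, the factor $[v]$ in \eqref{H1} and \eqref{H2} cannot be multiplied by any function tending to infinity, whatever the dimension of the observer. The force in this example does no work, and all its trajectories are bounded. Quadratic growth is also the critical growth in Nagumo's condition for second order equations, and in the output feedback counterexamples of \cite{MPD}, which rest on finite escape.

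By the second item, an observer satisfying \eqref{conv1:eq} cannot be defined for all pairs $(q,z)$ when $\MM$ has a closed geodesic, as every compact manifold does. On the unit sphere it also shows that the radius $\pi/2$ in \eqref{tan:eq} is the largest possible. The third item shows that, on a compact manifold, allowing an overshoot does not remove the constraint for reduced observers.

\section{Conclusion}

The velocity of a Lagrangian system with known external forces can be estimated by an intrinsic observer with $n$ states, on any configuration manifold, at any prescribed exponential rate and from any initial velocity. This answers the question left open in \cite{B}. Curvature only affects the radius of the ball in which the observer's state moves. The quadratic growth allowed for the force is optimal, and so are the range of gains and the rate found for the original observer.

Our results are finite dimensional, so they do not justify the formal application to perfect fluids proposed in \cite{B}. We have also not tried to choose the barrier so as to minimize the sensitivity to noise.

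\begin{thebibliography}{99}

\bibitem{AR} N. Aghannan and P. Rouchon. An intrinsic observer for a class of Lagrangian systems. \emph{IEEE Trans. Automat. Control}, 48(6):936--945, 2003.

\bibitem{AOV} A. Astolfi, R. Ortega and A. Venkatraman. A globally exponentially convergent immersion and invariance speed observer for mechanical systems with non-holonomic constraints. \emph{Automatica}, 46:182--189, 2010.

\bibitem{BR} T. Berger and T. Reis. The funnel observer. \emph{Hamburger Beitr\"age zur Angewandten Mathematik}, 2016-03, 2016.

\bibitem{B} S. Bonnabel. A simple intrinsic reduced-observer for geodesic flow. \emph{IEEE Trans. Automat. Control}, 55(9):2186--2191, 2010. arXiv:0811.3709.

\bibitem{FSF} J. Ferguson, N. Sakata and K. Fujimoto. Input-to-state stable hybrid momentum observer for mechanical systems. \emph{IEEE Control Systems Letters}, 8, 2024.

\bibitem{KCA} D. Karagiannis, D. Carnevale and A. Astolfi. Invariant manifold based reduced-order observer design for nonlinear systems. \emph{IEEE Trans. Automat. Control}, 53(11):2602--2614, 2008.

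\bibitem{L} J. M. Lee. \emph{Introduction to Riemannian Manifolds}. Second edition, Springer, 2018.

\bibitem{MPD} F. Mazenc, L. Praly and W. P. Dayawansa. Global stabilization by output feedback: examples and counterexamples. \emph{Systems Control Lett.}, 23:119--125, 1994.

\bibitem{S} I. Sarras. Continuous globally exponential rigid-body angular velocity estimation from attitude measurements. arXiv:1611.05430, 2016.

\bibitem{SAK} \O. N. Stamnes, O. M. Aamo and G.-O. Kaasa. A constructive speed observer design for general Euler--Lagrange systems. \emph{Automatica}, 47:2233--2238, 2011.

\bibitem{VOSS} A. Venkatraman, R. Ortega, I. Sarras and A. van der Schaft. Speed observation and position feedback stabilization of partially linearizable mechanical systems. \emph{IEEE Trans. Automat. Control}, 55(5):1059--1074, 2010.

\bibitem{WYR} D. Wu, B. Yi and A. Rantzer. Stability analysis of trajectories on manifolds with applications to observer and controller design. arXiv:2306.12256, 2023.

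\end{thebibliography}

\end{document}
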